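\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\per}{{\rm Per}\,}
\newcommand{\dive}{{\rm div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\hau}{\mathcal{H}^{N-1}}

\title{Best Sobolev trace constants under a volume constraint: optimality of balls and a Minkowski-type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We consider the best constant in the trace inequality from $W^{1,2}(\Omega)$ to $L^q(\partial\Omega)$, where $\Omega$ is a bounded Lipschitz domain in $\rea^N$. For $q=2$, the conjecture that balls minimize this constant at fixed volume is known to be false. We prove that it is true for $1\le q\le 2-2/N$, for every volume, in every dimension, and with no assumption on the shape or topology of $\Omega$. For $2-2/N<q<2$ we prove it for all volumes above an explicit value. Balls are the only optimal domains, and the exponent $2-2/N$ is sharp up to $O(N^{-2}\log N)$. The main tool is a Minkowski-type inequality which allows the mean curvature to be negative.

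\vspace{11pt}
\noindent
{\bf Keywords:} Sobolev trace constants; Steklov-type eigenvalues; isoperimetric inequalities; Minkowski inequality.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35P15; 46E35; 49Q10; 49Q20.

\section{Introduction}

Let $N\ge2$, $1\le q\le2$, and let $\Omega\subset\rea^N$ be a bounded connected open set with Lipschitz boundary. We consider the number
\begin{equation}\label{mu}
\mu_q[\Omega]=\min_{\substack{u\in W^{1,2}(\Omega)\\ {\rm Tr}\,u\ne0}}
\frac{\int_\Omega|\nabla u|^2+u^2\,dx}{\big(\int_{\partial\Omega}|u|^q\,d\sigma\big)^{2/q}} .
\end{equation}
The norm of the trace operator from $W^{1,2}(\Omega)$ to $L^q(\partial\Omega)$ is $\mu_q[\Omega]^{-1/2}$. For $q=2$, (\ref{mu}) is the first eigenvalue $\lambda_1[\Omega]$ of the Steklov-type problem
\begin{equation}\label{steklov}
\left\{\begin{array}{ll}
\Delta u=u,&\ {\rm in}\ \Omega,\vspace{1mm}\\
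\frac{\partial u}{\partial\nu}=\lambda u,&\ {\rm on}\ \partial\Omega .
\end{array}\right.
\end{equation}
Let $\Omega^*$ denote a ball with the same volume as $\Omega$. The subject of this paper is the inequality
\begin{equation}\label{conj}
\mu_q[\Omega]\le\mu_q[\Omega^*].
\end{equation}

For $q=2$, inequality (\ref{conj}) was conjectured by Rossi~\cite{rossi}. It is equivalent to the inequality proposed by Bareket~\cite{bar} for the Robin Laplacian with negative parameter. Rossi showed that balls are critical for $\lambda_1$ at fixed volume. Lamberti~\cite{lam} extended this to the symmetric functions of all the eigenvalues of (\ref{steklov}), and Ferone, Nitsch and Trombetti~\cite{fnt} proved that balls are local maximizers of $\lambda_1$. However, Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{fk} found that spherical shells of large volume violate (\ref{conj}). In the plane, the exact range of volumes for which it holds has been determined by Dai, Sun and Zhang~\cite{dsz}. For convex domains of small volume we refer to Gavitone, Krej\v{c}i\v{r}\'{\i}k and Paoli~\cite{gkp}. If the perimeter is fixed instead of the volume, balls do maximize $\lambda_1$: see \cite{afk} for $N=2$, \cite{bfnt} for convex domains, and the recent paper of Zhao~\cite{zhao} for general domains.

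For $q<2$, the sharp results known to us require geometric assumptions. Brasco, Gonz\'alez and Ispizua~\cite{bgi} introduced $1/\mu_1[\Omega]$ as a Steklov analogue of the torsional rigidity, and estimated it for simply connected planar sets and for convex sets. Cito~\cite{cito} proved that balls maximize $\mu_q$ among convex sets of given perimeter.

In this paper we determine almost exactly the exponents for which (\ref{conj}) holds without restrictions. We prove that, for $1\le q<2$ and any $\Omega$, there is a ball $B$ such that
$$
|B|\ge|\Omega|,\qquad \per B\le\per\Omega,\qquad \mu_q[B]\ge\mu_q[\Omega],
$$
see Theorem~\ref{main}. It follows that {\it inequality (\ref{conj}) holds for all domains if $1\le q\le2-2/N$, with equality only for balls}. For $2-2/N<q<2$ the same is true above an explicit volume, and one particular ball maximizes $\mu_q$ among all domains of all volumes, see Corollary~\ref{vol}. Thus the failure of (\ref{conj}) for large volumes disappears as soon as $q<2$. Finally, for large $N$ we show that (\ref{conj}) fails for a suitable shell if $2-2/(N+21\log N)\le q<2$, see Theorem~\ref{sharp}.

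Our test functions depend on a distance function, as in Payne and Weinberger~\cite{pw}. For $N=2$ their method applies directly, so the substance of the paper is the case $N\ge3$. From Zhao~\cite{zhao} we take the idea of measuring the distance from the boundary of a minimizing hull of $\Omega$. The hull of least perimeter used there does not give the estimate we need when $q<2$ and the volume is large. We use instead the hull which minimizes ${\rm Per}+\Lambda\,{\rm Vol}$, with $\Lambda\ge0$ chosen according to $\Omega$. Its mean curvature is only bounded below by $-\Lambda$, and we control its parallel sets by a new inequality of Minkowski type, see Theorem~\ref{par} and Lemma~\ref{mink}.

\section{Notation and preliminaries}

From now on $1\le q<2$, and we set
$$
m=N-1,\qquad \eta=2-q,\qquad \gamma=q/\eta .
$$
We denote by $B_r$ the ball of radius $r$ centered at zero, and by $P_r$ and $V_r$ its perimeter and volume. The mean curvature $H$ is the sum of the principal curvatures, so that $H=m/r$ on $\partial B_r$. For sets of finite perimeter we refer to Maggi~\cite{maggi}.

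Let $\phi$ be the solution of $\phi''+m\phi'/r=\phi$ with $\phi(0)=1$, $\phi'(0)=0$. We set
$$
s=\phi'/\phi,\qquad \kappa=rs'/s,\qquad f=\phi^2+(\phi')^2=(1+s^2)\phi^2 .
$$
Both $\phi$ and $f$ are power series in $r^2$ with positive coefficients.

\begin{lem}\label{bessel}
For $r>0$ we have $0<s<1$ and
\begin{equation}\label{rs}
r=\frac{(m+\kappa)s}{1-s^2},\qquad \kappa>\frac{1-s^2}{1+s^2}.
\end{equation}
The function $\kappa$ decreases strictly from $1$ to $0$. In particular $s$ is increasing, $s/r$ is decreasing and $s\le r/N$. If $N\ge3$ then $\kappa<1-s^2$.
\end{lem}

{\bf Proof.} The equation $s'=1-s^2-ms/r$ gives $0<s<1$ and the equality in (\ref{rs}). By differentiation and by Taylor expansion at zero,
$$
s\kappa'=1-s^2-(1+s^2)\kappa,\qquad s=\frac rN+O(r^3),\qquad \kappa=1-\frac{2r^2}{N(N+2)}+O(r^4).
$$
Thus $\kappa-(1-s^2)/(1+s^2)$ is positive for small $r$. At a first zero we would have $\kappa'=0$ and $s'>0$, so its derivative would be positive, which is impossible. Hence $\kappa>0$ and $\kappa'<0$, and $\kappa\to0$ because $s$ is bounded. If $N\ge3$, the function $1-s^2-\kappa$ is positive for small $r$. At a first zero its derivative would be $s\kappa(1-2s/r)>0$, which is again impossible.\hfill$\Box$\\

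If $\beta$ is a positive function on $\partial\Omega$, H\"older's inequality gives
\begin{equation}\label{holder}
\Big(\int_{\partial\Omega}|u|^qd\sigma\Big)^{2/q}\le\Big(\int_{\partial\Omega}\beta^{-\gamma}d\sigma\Big)^{1/\gamma}\int_{\partial\Omega}\beta u^2d\sigma .
\end{equation}
Suppose that $\psi\in C^2(\bar\Omega)$ is positive, $\Delta\psi\le\psi$, and $\beta=\psi^{-1}\partial\psi/\partial\nu>0$. The Divergence Theorem applied to $u^2\nabla\psi/\psi$ yields $\int_{\partial\Omega}\beta u^2d\sigma\le\int_\Omega|\nabla u|^2+u^2dx$. Hence
\begin{equation}\label{super}
\mu_q[\Omega]^{-\gamma}\le\int_{\partial\Omega}\beta^{-\gamma}d\sigma .
\end{equation}
In a ball we can take $\phi(|x|)$ both as $\psi$ and as a test function in (\ref{mu}). Together with Lemma~\ref{bessel}, this proves the following

\begin{corol}\label{balls}
We have $\mu_q[B_r]=s(r)P_r^{-1/\gamma}$ and
\begin{equation}\label{logder}
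r\frac{d}{dr}\log\mu_q[B_r]=\kappa(r)-\frac m\gamma .
\end{equation}
Set $R_q=0$ if $q\le2-2/N$, that is if $\gamma\le m$. Otherwise let $R_q$ be the unique solution of $\kappa(r)=m/\gamma$. Then $\mu_q[B_r]$ is strictly increasing for $r<R_q$ and strictly decreasing for $r>R_q$.
\end{corol}

Next, let $\Lambda\ge0$. For bounded measurable sets $F$ and $K$ we define
$$
\mathcal P(F)=\per F+\Lambda|F|,\qquad J[K]=\min\{\mathcal P(F):\ |K\setminus F|=0\},
$$
and we set $j(r)=P_r+\Lambda V_r$. Competitors may be intersected with a fixed ball containing $K$. Hence the minimum exists and depends continuously on $\Lambda$.

\begin{defn}
A bounded set $E$ is $\Lambda$-outward minimizing if $\mathcal P(E)=J[E]$.
\end{defn}

Every minimizer in the definition of $J[K]$ has this property. With a bounded set $E$ we associate
\begin{equation}\label{dist}
d(x)=\sup\{t\ge0:\ |(x+B_t)\setminus E|=0\},\qquad E_t=\{d>t\}.
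\end{equation}
The function $d$ is the distance from a closed set. In $\{d>0\}$ it is therefore locally semiconcave and satisfies $|\nabla d|=1$ almost everywhere. For $\Lambda=0$ the next lemma is \cite[Lemma~2.1]{zhao}, whose argument we follow.

\begin{lem}\label{inner}
If $E$ is $\Lambda$-outward minimizing, so is $E_t$ for every $t>0$. Moreover, $\mathcal P(E_t)$ is non-increasing in $t$ and does not exceed $\mathcal P(E)$.
\end{lem}

{\bf Proof.} Since $\mathcal P(E\cap F)+\mathcal P(E\cup F)\le\mathcal P(E)+\mathcal P(F)$, a set $E$ is $\Lambda$-outward minimizing if and only if $\mathcal P(E\cap F)\le\mathcal P(F)$ for all bounded $F$. By iteration and lower semicontinuity, this property is stable under countable intersections. So it holds for $E'=\bigcap_{\xi}(E-\xi)$, where $\xi$ runs over a countable dense subset of $B_t$.

Clearly $E_t\subset E'$ up to a null set. By continuity, $|(E'+\xi)\setminus E|=0$ for all $\xi\in B_t$, and Fubini's Theorem gives $d\ge t$ almost everywhere in $E'$. Since $|\{d=t\}|=0$, the sets $E'$ and $E_t$ differ by a null set. The last assertion follows because $J$ is monotone under inclusion.\hfill$\Box$

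\section{A Minkowski-type inequality}

In this section we show that, measured by $\mathcal P$, the inner parallel sets of a $\Lambda$-outward minimizing set shrink at least as fast as those of a ball.

\begin{thm}\label{par}
Let $N\ge3$ and $\Lambda\ge0$. Let $E$ be $\Lambda$-outward minimizing with $\mathcal P(E)=j(R)$. Then $d\le R$ and
$$
\mathcal P(E_t)\le j(R-t),\qquad 0<t<R .
$$
\end{thm}

The proof rests on the following infinitesimal version.

\begin{lem}\label{mink}
Let $N\ge3$ and $\Lambda\ge0$. Let $K$ be the closure of a non-empty bounded open set with smooth boundary, and let $J[K]=j(R)$. Then
\begin{equation}\label{mink1}
\int_{\partial K}(H+\Lambda)_+\,d\sigma+\Lambda\big(\mathcal P(K)-J[K]\big)\ge j'(R).
\end{equation}
\end{lem}

\begin{rem}
Balls give equality in (\ref{mink1}). For $\Lambda=0$ this is a form of the extended Minkowski inequality, which follows from the weak inverse mean curvature flow of Huisken and Ilmanen~\cite{hi} and was proved by Agostiniani, Fogagnolo and Mazzieri~\cite{afm} with $p$-harmonic functions. Our proof uses the approximation of Moser~\cite{moser}, as \cite{afm} does. We add a zero order term, so that in the limit $p\to1$ the level sets formally move with speed $1/(H+\Lambda)$.
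\end{rem}

{\bf Proof of Lemma~\ref{mink}.} By continuity we may assume $\Lambda>0$. Let $0<\eps<1$, $p=1+\eps$ and $U=\rea^N\setminus K$.

{\it Step 1: the potential.} Let $v$ minimize $\int_{\rea^N}|\nabla v|^p+\Lambda\eps^{-\eps}|v|^p\,dx$ among functions in $W^{1,p}(\rea^N)$ with $v\ge1$ on $K$. Then $0\le v\le1$, and $v$ is a solution of $\Delta_pv=\Lambda\eps^{-\eps}v^{\eps}$ in $U$ and a supersolution in $\rea^N$. By Lieberman~\cite{lie}, $v\in C^{1,\alpha}_{loc}(\bar U)$. By Schauder theory, $v$ is smooth up to $\partial K$ wherever $\nabla v\ne0$.

Let $K$ satisfy the interior ball condition with radius $r_0$, and set $k=1+\Lambda+m/r_0$. If $x_0+B_{r_0}\subset K$, the function $\exp(-k(|x-x_0|-r_0)/\eps)$ is a subsolution in $U$, because $k^\eps m/r_0\le k^p-\Lambda$. By comparison, $v\ge\exp(-k\,{\rm dist}(\cdot,K)/\eps)$. Thus, for every $\xi\in\rea^N$, the supersolution $e^{k|\xi|/\eps}v(\cdot+\xi)$ is at least $1$ on $K$, and so it is at least $v$ everywhere. It follows that
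$$
w=-\eps\log v\ge0\quad\hbox{satisfies}\quad h:=|\nabla w|\le k .
$$
Since $v\in L^p(\rea^N)$, we also get $w\to\infty$ at infinity. With $\nu=\nabla w/h$, the equation reads
\begin{equation}\label{weq}
\dive(h^\eps\nu)=h^p-\Lambda\qquad{\rm in}\ U.
\end{equation}
At points of $\partial K$ where $h>0$, $\nu$ is the outer unit normal of $K$.

{\it Step 2: the area of the level sets.} We set
$$
V(\tau)=|\{w\le\tau\}|,\qquad P(\tau)=\hau(\{w=\tau\}),\qquad Q(\tau)=\int_{\{w=\tau\}}h^\eps d\sigma .
$$
By (\ref{weq}) and the coarea formula, for almost every $\tau>0$
$$
Q(\tau)+\Lambda V(\tau)=y(\tau):=\int_{\partial K}h^\eps d\sigma+\Lambda|K|+\int_0^\tau Q(t)\,dt .
$$
In particular $y'\le y$ and $\Lambda V(\tau)\le y(\tau)\le e^\tau y(0)$. So $V(T)$ is bounded independently of $\eps$ for each $T>0$, and
\begin{equation}\label{PQ}
\int_0^T|P-Q|\,d\tau\le\int_{\{w\le T\}}|h-h^p|\,dx\to0\qquad{\rm as}\ \eps\to0 .
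\end{equation}
Since $\{w\le\tau\}\supset K$, we have $P+\Lambda V\ge J[K]$. Averaging over $(0,T)$, with $T$ arbitrarily small, we obtain
\begin{equation}\label{y0}
\liminf_{\eps\to0}y(0)\ge J[K]=j(R).
\end{equation}

Define $\Pi$ by $\Pi(j(r))=P_r$. This function is increasing and $1$-Lipschitz, and the isoperimetric inequality gives $P\ge\Pi(P+\Lambda V)$. Therefore
$$
P\ge\Pi(y)-|P-Q|,\qquad y'\ge\Pi(y)-2|P-Q| .
$$
Let $r(\tau)$ solve $r'=r/(m+\Lambda r)$ with $r(0)=R$, so that $j(r(\tau))$ solves $y'=\Pi(y)$. By (\ref{PQ}), (\ref{y0}) and Gronwall's Lemma, $y(\tau)\ge j(r(\tau))-o(1)$ uniformly on $[0,T]$. Hence
\begin{equation}\label{area}
\int_0^T\big(P_{r(\tau)}-P(\tau)\big)_+d\tau\to0\qquad{\rm as}\ \eps\to0 .
\end{equation}

{\it Step 3: a divergence inequality.} Define functions of $\tau$ by
$$
z=\frac{m}{m+\Lambda r(\tau)},\qquad c=1-\frac{2z}m,\qquad \alpha_0'=-\Big(c+\frac{z^2}m\Big)\alpha_0,\quad\alpha_0(0)=1 .
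$$
Note that $c\ge0$ because $m\ge2$. We have $\Lambda P_r=(1-z)j'(r)$, and the logarithmic derivative of $j'(r(\tau))$ is $z-z^2/m$. So the logarithmic derivative of $\alpha_0\,j'(r(\tau))$ is $-c(1-z)$, which tends to $-1$. By integration,
\begin{equation}\label{model}
\Lambda\int_0^\infty c\,\alpha_0P_{r(\tau)}\,d\tau=j'(R).
\end{equation}
Let $\chi$ be smooth and non-increasing, with $\chi(0)=1$ and $\chi=0$ on $[T,\infty)$. We set $\alpha=\chi^2\alpha_0$ and $\beta=-\alpha'-c\alpha$. Then $\beta\ge\alpha z^2/m$ and $\beta^2\le C\alpha$. Here and below $C$ is independent of $\eps$, and functions of $\tau$ are evaluated at $w$.

In the set $\{h>0\}$, let $H=\dive\nu$ and $\mathrm{II}$ be the mean curvature and the second fundamental form of the level sets. Let $h_\nu$ and $\nabla_Th$ be the normal and tangential parts of $\nabla h$. Equation (\ref{weq}) becomes
\begin{equation}\label{weq2}
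h^\eps H+\Lambda=h^p-\eps h^{\eps-1}h_\nu .
\end{equation}
Since $(\nu\cdot\nabla)\nu=\nabla_Th/h$, we have $\dive(H\nu-\nabla_Th/h)=H^2-|\mathrm{II}|^2$. Hence the vector field $Y=(h^\eps H+\Lambda)\nu-h^{\eps-1}\nabla_Th$ satisfies
$$
\dive Y=h^pH-h^\eps|\mathrm{II}|^2-\eps h^{\eps-2}|\nabla_Th|^2\le c\,h^pH+\frac{z^2}mh^{p+1},
$$
where we used $m|\mathrm{II}|^2\ge H^2\ge2zhH-z^2h^2$. By (\ref{weq2}),
\begin{align*}
\dive(\alpha Y)&\le-\beta h^pH+\Lambda\alpha'h+\frac{\alpha z^2}mh^{p+1}\\
&=-\Big(\beta-\frac{\alpha z^2}m\Big)h^{p+1}-\Lambda c\,\alpha h+\eps\beta h^\eps h_\nu .
\end{align*}
Moreover $\dive(\beta h^p\nu)=\beta h^\eps h_\nu+\beta h(h^p-\Lambda)+\beta'h^{p+1}$. Since $h\le k$, the field $W=\alpha Y-\eps\beta h^p\nu$, which vanishes where $w\ge T$, satisfies
\begin{equation}\label{divW}
\dive W\le-\Lambda c\,\alpha h+C\eps .
\end{equation}

To deal with the critical points of $w$, we note that by (\ref{weq2})
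$$
\nabla h\cdot W\le(\alpha-\eps\beta)h^ph_\nu-\eps\alpha h^{\eps-1}h_\nu^2\le C\eps^{-1}h^{3+\eps}.
$$
Let $\theta_\delta$ be a smooth function equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$, with $0\le\theta_\delta'\le2/\delta$. Then $\theta_\delta'(h)\nabla h\cdot W\le C\delta^2/\eps$. We apply the Divergence Theorem to $\theta_\delta(h)W$ in $U$ and let $\delta\to0$. By (\ref{divW}) and the coarea formula,
\begin{equation}\label{almost}
\int_{\partial K}(h^\eps H+\Lambda)\,d\sigma\ge\Lambda\int_0^Tc\,\alpha P(\tau)\,d\tau-C\eps .
\end{equation}
Here we have added the points of $\partial K$ where $h=0$, at which the integrand is positive.

Since $h^\eps H+\Lambda=h^\eps(H+\Lambda)+\Lambda(1-h^\eps)$, the left-hand side of (\ref{almost}) is at most
$$
k^\eps\int_{\partial K}(H+\Lambda)_+d\sigma+\Lambda\big(\mathcal P(K)-y(0)\big).
$$
We let $\eps\to0$, using (\ref{y0}) and (\ref{area}), and then let $\chi$ increase to $1$. By (\ref{model}) we obtain (\ref{mink1}).\hfill$\Box$\\

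{\bf Proof of Theorem~\ref{par}.} We may assume that $T=\max d>0$. For $0<t<T$ define $\rho(t)>0$ by $j(\rho(t))=\mathcal P(E_t)$. By Lemma~\ref{inner}, $\rho$ is non-increasing and $\rho\le R$.

If $0\le\varphi\in C_c^\infty(\{d>0\})$ and $\delta>0$, then $\mathcal P(E_t)\le\mathcal P(\{d+\delta\varphi>t\})$ for all $t>0$. Integrating in $t$ and differentiating at $\delta=0$ gives $\int\nabla d\cdot\nabla\varphi+\Lambda\varphi\,dx\ge0$. That is, $\Lambda-\Delta d\ge0$ in $\{d>0\}$ in the sense of distributions.

Let $0\le\chi\in C^\infty_c(0,T)$, let $d_n$ be the mollification of $d$ at scale $1/n$, and set $K_{n,t}=\{d_n\ge t\}$. By Sard's Theorem, $K_{n,t}$ is smooth for almost every $t$. Its mean curvature satisfies $|\nabla d_n|H=-\Delta d_n+D^2d_n(\nu,\nu)$, where $\nu=-\nabla d_n/|\nabla d_n|$. For large $n$ we have $\Lambda-\Delta d_n\ge0$ on the support of $\chi(d_n)$. Since $|\nabla d_n|\le1$, on this set
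$$
|\nabla d_n|(H+\Lambda)_+\le\Lambda-\Delta d_n+\big(D^2d_n(\nu,\nu)\big)_+ .
$$
The last term is uniformly bounded, by semiconcavity. It tends to zero almost everywhere, because $D^2d_n$ converges almost everywhere to the approximate differential of $\nabla d$, which annihilates the unit vector $\nabla d$. By the coarea formula and integration by parts,
\begin{align*}
\limsup_{n\to\infty}\int_0^T\chi(t)\int_{\partial K_{n,t}}(H+\Lambda)_+d\sigma\,dt
&\le\int_0^T(\Lambda\chi+\chi')\,\per E_t\,dt\\
&=\int_0^T\chi'\,j(\rho)\,dt .
\end{align*}

Next, $E_{t+1/n}\subset K_{n,t}\subset E_{t-2/n}$, so $J[K_{n,t}]\to\mathcal P(E_t)$ boundedly for almost every $t$ in the support of $\chi$. By the coarea formula, $\int\chi\,\mathcal P(K_{n,t})dt\to\int\chi\,\mathcal P(E_t)dt$. Hence, if we apply (\ref{mink1}) to $K_{n,t}$ and integrate against $\chi$, the second term disappears in the limit, and we get
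$$
\int_0^T\chi'\,j(\rho)\,dt\ge\int_0^T\chi\,j'(\rho)\,dt .
$$
Thus $\rho'\le-1$ almost everywhere. Since $\rho$ is non-increasing, $0<\rho(t)\le R-t$ on $(0,T)$. This proves both assertions.\hfill$\Box$

\section{Optimality of balls}

We can now state our main result.

\begin{thm}\label{main}
Let $N\ge2$, $1\le q<2$, and let $\Omega$ be a bounded Lipschitz domain in $\rea^N$. Then there exists $R>0$ such that
$$
V_R\ge|\Omega|,\qquad P_R\le\per\Omega,\qquad \mu_q[\Omega]\le\mu_q[B_R].
$$
The last inequality is strict unless $\Omega$ is a ball of radius $R$.
\end{thm}

By Corollary~\ref{balls} we immediately deduce the following

\begin{corol}\label{vol}
Let $N\ge2$ and let $\Omega$ be a bounded Lipschitz domain in $\rea^N$.
\begin{itemize}
\item[(i)] If $1\le q\le2-2/N$, then $\mu_q[\Omega]\le\mu_q[\Omega^*]$, with equality only if $\Omega$ is a ball.
\item[(ii)] If $2-2/N<q<2$, the same conclusion holds provided $|\Omega|\ge V_{R_q}$. Moreover, whatever the volume, $\mu_q[\Omega]\le\mu_q[B_{R_q}]$, with equality only if $\Omega$ is a ball of radius $R_q$.
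\end{itemize}
\end{corol}

\begin{rem}
For $q=1$, statement (i) says that balls uniquely minimize the boundary torsional rigidity of \cite{bgi} at fixed volume. Statement (i) also has a consequence for problem (\ref{steklov}) with the weighted condition $\partial u/\partial\nu=\lambda\beta u$, where $\beta$ is positive and bounded. By (\ref{holder}), its first eigenvalue satisfies the sharp bound
$$
\lambda_1[\Omega,\beta]\le\lambda_1[\Omega^*]\Big(\frac1{\per\Omega^*}\int_{\partial\Omega}\beta^{-\gamma}d\sigma\Big)^{1/\gamma},\qquad1\le\gamma\le N-1 .
$$
\end{rem}

For the proof of Theorem~\ref{main} we need a one-dimensional lemma, which will be used to select $\Lambda$. Given $R>0$ and $\Lambda\ge0$, we define $G$ and $g$ on $[0,R]$ by
\begin{equation}\label{Gg}
G=\frac2q\,s(R)\phi(R)^\eta\phi^q,\qquad g'=\Lambda g+f,\quad g(R)=G(R).
\end{equation}

\begin{lem}\label{ode}
Let $N\ge3$. If $g>G$ at some point of $[0,R]$, then $\Lambda<1$ and $g'(0)>0$.
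\end{lem}

{\bf Proof.} {\it Step 1: a bound on $\Lambda$.} Let $S=s(R)$ and $\bar g=2S\phi^2/q$. Then $\bar g\le G$, $\bar g(R)=g(R)$, and
$$
\bar g'-\Lambda\bar g-f=\phi^2\Big[\frac{2S}q(2s-\Lambda)-1-s^2\Big].
$$
The bracket is increasing in $s\in[0,S]$. If it were non-positive at $s=S$, we would get $g\le\bar g\le G$. Therefore $\Lambda<2S-q(1+S^2)/(2S)$, which implies
\begin{equation}\label{S}
2(1-S)<\eta-\Lambda,\qquad \frac\eta{1-S^2}>1+\frac\eta2+\frac{\Lambda S}{1-S^2},\qquad S^2>\frac{2-\eta}{2+\eta}.
\end{equation}
In particular $\Lambda<\eta\le1$.

{\it Step 2: reduction to an integral estimate.} The function $\Phi(t)=e^{-\Lambda t}(g-G)$ satisfies $\Phi'=e^{-\Lambda t}G\,(f/G+\Lambda-qs)$. Since $\Phi'(0)>0$ and $\Phi(R)=0$, it has a positive maximum at some $r\in(0,R)$. In the rest of the proof $s$ and $\kappa$ denote values at this point. There we have $f/G=qs-\Lambda$ and $\eta sf/G\le(f/G)'\le qs'$. We set
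$$
A=rs,\qquad X=\Lambda r,\qquad Z=\frac{rf(r)}{G(r)},\qquad \ell=\eta\log\frac{\phi(R)}{\phi(r)} .
$$
Then, by Lemma~\ref{bessel},
\begin{equation}\label{Z}
Z=qA-X=\frac{qr(1+s^2)}{2S}\,e^{-\ell},\qquad \eta Z\le q\kappa<q(1-s^2).
\end{equation}
The same lemma gives $d\log\phi/ds=r/\kappa\ge ms/(1-s^2)^2$ at every point. Since also $m+\kappa\le3m/2$, we have
\begin{equation}\label{ell}
\ell\ge\frac m2\Big(\frac\eta{1-S^2}-\frac\eta{1-s^2}\Big),\qquad \frac m2\,\frac s{1-s^2}\ge\frac r3 .
\end{equation}
Solving (\ref{Gg}) between $0$ and $r$, we find $g'(0)=e^{-X}\big(1+\Lambda g(r)-\Lambda G(r)I\big)$, where
$$
I=Z\int_0^1e^{X\tau}F(\tau)\,d\tau,\qquad F(\tau)=\frac{f((1-\tau)r)-1}{f(r)} .
$$
As $g(r)>G(r)$, it suffices to prove that $I\le1$. We shall use the bounds
\begin{equation}\label{F}
F(\tau)\le(1-\tau)^2,\qquad F(\tau)\le e^{-A\tau-A\tau(1-\tau)} .
\end{equation}
The first follows from the power series of $f$. The second holds because $f/\phi^2$ is increasing and $s(t)\ge ts(r)/r$ for $t\le r$.

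{\it Step 3: $Z\le4q/3$.} Suppose not. By (\ref{Z}), $A>4/3$ and $\eta<\eta/(1-s^2)<3/4$. By (\ref{S}), $(1-s^2)/(1-S^2)>\frac43(1+\frac\eta2)$, and so
$$
\frac m2\,\frac{\Lambda S}{1-S^2}\ge\frac49\Big(1+\frac\eta2\Big)X\ge\frac XZ .
$$
The last step uses $\frac49(1+\frac\eta2)Z>\frac{32}{27}(1-\frac{\eta^2}4)>1$. Thus (\ref{S}) and (\ref{ell}) give
$$
\ell\ge\frac XZ+\frac\eta2+\frac m8 .
$$
On the other hand, by (\ref{Z}),
$$
\ell=\log\Big(1+\frac XZ\Big)+\log\frac1S+\log\frac{1+s^2}{2s}.
$$
The first term is at most $X/Z$. The second is less than $\frac12\log\frac{2+\eta}{2-\eta}<\frac\eta2+\frac1{20}$. By (\ref{rs}), the third is at most
$$
\frac{(1-s^2)^2}{8s^2}\le\frac{N^2}{8A(N+A)}<\frac{9N^2}{32(3N+4)}\le\frac m{10}.
$$
Since $\frac1{20}+\frac m{10}\le\frac m8$, we have a contradiction.

{\it Step 4: the case $\Lambda\ge\eta s$.} Let $\theta=\Lambda/\eta\in[s,1)$. By (\ref{S}),
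$$
\frac\eta{1-S^2}\ge\frac\eta{2(1-S)}+\frac\eta4>\frac1{1-\theta}+\frac\eta4\ge\frac1{1-s}+\frac{\theta-s}{(1-s)^2}+\frac\eta4 .
$$
We insert this in (\ref{ell}) and use $(1-s)^{-2}\ge3s/(1-s^2)$ and $\theta-s\ge(\Lambda-s)_+$. This gives
$$
\ell\ge\frac m2\Big(\frac{s+q-1}{1-s^2}+\frac\eta4+\frac{\theta-s}{(1-s)^2}\Big)\ge\frac r3+\frac{3q}4-\frac12+(X-A)_+ .
$$
Moreover $2S>2-\eta(1-s)\ge1+s^2$. Hence, by (\ref{Z}) and (\ref{F}),
$$
I\le Ze^{(X-A)_+}\le re^{-r/3}\cdot qe^{-3q/4}\cdot e^{1/2}\le4e^{-3/2}<1 .
$$

{\it Step 5: the case $\Lambda<\eta s$.} Now $a=X/A<\eta\le1$. Taking a weighted geometric mean of the bounds (\ref{F}), we get $e^{X\tau}F(\tau)\le(1-\tau)^{2-2a}$, so that
$$
I\le\frac Z{3-2a}.
$$
If $q\ge3/2$, then $3-2a>2q-1\ge4q/3\ge Z$. If $q<3/2$ and $A\le2$, then $3-2a=3-2q+2Z/A\ge Z$. In both cases $I\le1$.

Finally, let $q<3/2$ and $A>2$. Then $Z\le2$ by Step 3, and $X<\eta A$ is equivalent to $X-A<-Z/2$. By (\ref{F}),
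$$
I\le\int_0^1Ze^{-Z\tau/2}e^{-2\tau(1-\tau)}d\tau\le2\int_0^1e^{-3\tau+2\tau^2}d\tau<1 .
$$
Indeed the last integrand is convex, and the trapezoidal rule with four equal intervals bounds its integral by $0.48$.\hfill$\Box$\\

{\bf Proof of Theorem~\ref{main}.} We shall find $R$ with $V_R\ge|\Omega|$ and $P_R\le\per\Omega$, and a Lipschitz function $\varrho:\bar\Omega\to[0,R]$ with $|\nabla\varrho|=1$ almost everywhere, such that
\begin{equation}\label{key}
\int_{\partial\Omega}G(\varrho)\,d\sigma-\int_\Omega f(\varrho)\,dx\ge G(R)P_R-\int_{B_R}f(|x|)\,dx .
\end{equation}

{\it Step 1: the plane.} Let $N=2$. Let $2\pi R$ be the length of the outer component of $\partial\Omega$, let $d$ be the distance from this curve, and set $\varrho=R-d$. The bounds on $V_R$ and $P_R$ are clear. By the inequality of Sz.-Nagy~\cite{nagy} (see \cite[\S2.1]{dsz} for Lipschitz boundaries), $d\le R$ in $\Omega$ and the length of $\Omega\cap\{d=t\}$ is at most $2\pi(R-t)$ for almost every $t\in(0,R)$. The coarea formula gives (\ref{key}).

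{\it Step 2: the choice of $\Lambda$.} Let $N\ge3$. For $\Lambda\in[0,1]$ define $R$ by $j(R)=J[\Omega]$. This radius depends continuously on $\Lambda$. The isoperimetric inequality gives $V_R\ge|\Omega|$, and then $j(R)\le\mathcal P(\Omega)$ gives $P_R\le\per\Omega$.

The set of those $\Lambda$ for which the functions (\ref{Gg}) satisfy $g\le G$ on $[0,R]$ is closed. By Lemma~\ref{ode} it contains $1$. We fix $\Lambda$ to be its least element. If $\Lambda=0$ then $g'(0)=1$. If $\Lambda>0$, then Lemma~\ref{ode} applies to all smaller values, and $g'(0)\ge0$ by continuity. Since $g''=\Lambda g'+f'$ and $f'\ge0$, in both cases
\begin{equation}\label{good}
g\le G\quad{\rm and}\quad g'\ge0\qquad{\rm on}\ [0,R].
\end{equation}

{\it Step 3: proof of (\ref{key}) for $N\ge3$.} Let $E$ be a minimizer for $J[\Omega]$, let $d$ be as in (\ref{dist}), and set $\varrho=R-d$. Then $d>0$ in $\Omega$, and $\varrho\ge0$ by Theorem~\ref{par}. For $0\le r\le R$ we set
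$$
v(r)=|\Omega\cap\{\varrho<r\}|,\qquad b(r)=\hau(\partial\Omega\cap\{\varrho\ge r\}),\qquad D(r)=V_r-v(r).
$$
By the coarea formula, $v$ is absolutely continuous and $v'(r)=\hau(\Omega\cap\{\varrho=r\})$. Moreover $D(0)=0$ and $v(R)=|\Omega|$. For almost every $r$ we have $\per E_{R-r}=\hau(\{\varrho=r\})$, so Theorem~\ref{par} yields
\begin{equation}\label{c1}
D'+\Lambda D=j(r)-v'-\Lambda v\ge\mathcal P(E_{R-r})-v'-\Lambda v\ge0 .
\end{equation}
The set $\Omega\cup E_{R-r}$ is a competitor for $J[\Omega]$. Its boundary is contained in the union of $\partial\Omega\cap\{\varrho\ge r\}$ and $\{\varrho=r\}\setminus\Omega$. Hence, for almost every $r$,
\begin{equation}\label{c2}
j(R)\le b+\Lambda|\Omega|+\mathcal P(E_{R-r})-v'-\Lambda v\le b+\Lambda|\Omega|+D'+\Lambda D .
\end{equation}

Let $b_*=j(R)-\Lambda|\Omega|=P_R+\Lambda D(R)$ and $\omega=(b_*-b)_+$. The function $\omega$ is non-negative and non-decreasing, and $\omega\le D'+\Lambda D$ by (\ref{c1}) and (\ref{c2}). By (\ref{good}), $\int_r^R(g'-G')dt=G(r)-g(r)\ge0$ for all $r$. Using this, the sign of $g'$, and (\ref{Gg}), we obtain
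\begin{align*}
\int_0^RG'\omega\,dr\le\int_0^Rg'\omega\,dr&\le\int_0^Rg'(D'+\Lambda D)\,dr\\
&=\Lambda G(R)D(R)+\int_0^RfD'\,dr .
\end{align*}
Since $\per\Omega\ge b_*$, it follows that
\begin{align*}
\int_{\partial\Omega}G(\varrho)\,d\sigma&=G(0)\per\Omega+\int_0^RG'b\,dr\\
&\ge G(R)b_*-\int_0^RG'\omega\,dr\ge G(R)P_R-\int_0^RfD'\,dr .
\end{align*}
The last integral equals $\int_{B_R}f(|x|)dx-\int_\Omega f(\varrho)dx$, and (\ref{key}) is proved.

{\it Step 4: conclusion.} Let $c=s(R)\phi(R)^\eta$. Optimizing over the multiples of each $u$, we see that
\begin{equation}\label{dual}
\max_{u\in W^{1,2}(\Omega)}\Big\{\frac{2c}q\int_{\partial\Omega}|u|^qd\sigma-\int_\Omega|\nabla u|^2+u^2dx\Big\}=\frac{c^{\gamma+1}}\gamma\,\mu_q[\Omega]^{-\gamma}.
\end{equation}
For $u=\phi(\varrho)$ the expression in braces is the left-hand side of (\ref{key}). The right-hand side of (\ref{key}) equals $s(R)\phi(R)^2P_R/\gamma=c^{\gamma+1}\mu_q[B_R]^{-\gamma}/\gamma$. Thus $\mu_q[\Omega]\le\mu_q[B_R]$.

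If equality holds, then $u=\phi(\varrho)$ is a maximizer in (\ref{dual}). So $\Delta u=u$ in $\Omega$ and $\partial u/\partial\nu=cu^{q-1}$ on $\partial\Omega$ in the weak sense. Where $\varrho>0$, the function $\varrho$ is then smooth, with $|\nabla\varrho|=1$ and $\Delta\varrho=m/\varrho$. Bochner's formula gives $|D^2\varrho|^2=m/\varrho^2=(\Delta\varrho)^2/m$. Since $D^2\varrho$ annihilates $\nabla\varrho$, the Hessian of $\varrho^2/2$ is the identity, and locally $\varrho=|x-x_0|$. By analyticity $u=\phi(|x-x_0|)$ in the whole of $\Omega$.

The boundary condition now implies $c\,\phi(\varrho)^{q-1}\le\phi'(\varrho)$, that is $s(R)\phi(R)^\eta\le s(\varrho)\phi(\varrho)^\eta$ on $\partial\Omega$. Hence $|x-x_0|=\varrho=R$ on $\partial\Omega$, and $\Omega=x_0+B_R$.\hfill$\Box$

\section{The range of exponents}

In no dimension can Corollary~\ref{vol}(i) hold for all $q<2$. Indeed, by \cite{fk} there is a shell $\Omega$ with $\lambda_1[\Omega]>\lambda_1[\Omega^*]$. By (\ref{holder}), $\mu_q[\Omega]\ge\lambda_1[\Omega](\per\Omega)^{-1/\gamma}$, so this shell violates (\ref{conj}) for $q$ close to $2$. In high dimensions, counterexamples appear almost immediately above $2-2/N$.

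\begin{thm}\label{sharp}
For all sufficiently large $N$ there is a spherical shell $\Omega\subset\rea^N$ such that $\mu_q[\Omega]>\mu_q[\Omega^*]$ whenever
$$
2-\frac2{N+21\log N}\le q<2 .
$$
\end{thm}

{\bf Proof.} The condition on $q$ means that $\gamma\ge m+21\log N$. Let $\Omega=\{1<|x|<b\}$ with $b^2=10N\log N$. By Lemma~\ref{bessel}, $s(r)=(1+o(1))r/N$ uniformly on $(0,b]$ as $N\to\infty$. Hence $\phi(1)\to1$ and $\phi(b)=N^{5+o(1)}$.

We apply (\ref{super}) to $\psi=\phi(|x|)+\phi(1)|x|^{2-N}$. On the inner sphere $\beta=(N-2-s(1))/2\ge1$. On the outer sphere $\beta\ge(1-\eps)s(b)$, where
$$
\eps=\frac{\phi(1)b^{2-N}}{\phi(b)}\Big(1+\frac N{b\,s(b)}\Big)=b^{-N}N^{-3+o(1)} .
$$
Therefore, uniformly in $\gamma$,
\begin{equation}\label{loss}
\log\frac{\mu_q[B_b]}{\mu_q[\Omega]}\le\frac1\gamma\log\big((1-\eps)^{-\gamma}+b^{-m}s(b)^\gamma\big)\le2\eps+b^{-m}s(b)^m=o\big(b^{-N}N^{-2}\big).
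\end{equation}

The radius $R$ of $\Omega^*$ satisfies $R^N=b^N-1$, so $\log(b/R)\ge b^{-N}/N$. For $r\le b$ and large $N$, (\ref{rs}) gives
$$
\kappa(r)-\frac m\gamma\ge1-\frac{2b^2}{N^2}-\frac m\gamma\ge\frac{21\log N}{m+21\log N}-\frac{20\log N}N\ge\frac1N .
$$
By (\ref{logder}), $\log(\mu_q[B_b]/\mu_q[\Omega^*])\ge b^{-N}N^{-2}$. Comparison with (\ref{loss}) completes the proof.\hfill$\Box$\\

Our results do not identify the maximizers when $q>2-2/N$ and the volume is less than $V_{R_q}$. In particular, the largest exponent up to which (\ref{conj}) holds for all domains is now known to be $2-2/N+O(N^{-2}\log N)$, but its exact value in a given dimension remains open.

\begin{thebibliography}{99}
\small
\bibitem{afm} V. Agostiniani, M. Fogagnolo and L. Mazzieri, Minkowski inequalities via nonlinear potential theory, {\it Arch. Ration. Mech. Anal.} 244 (2022), 51--85.

\bibitem{afk} P.R.S. Antunes, P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, Bounds and extremal domains for Robin eigenvalues with negative boundary parameter, {\it Adv. Calc. Var.} 10 (2017), 357--379.

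\bibitem{bar} M. Bareket, On an isoperimetric inequality for the first eigenvalue of a boundary value problem, {\it SIAM J. Math. Anal.} 8 (1977), 280--287.

\bibitem{bgi} L. Brasco, M. Gonz\'alez and M. Ispizua, A Steklov version of the torsional rigidity, {\it Commun. Contemp. Math.} 26 (2024).

\bibitem{bfnt} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, A sharp estimate for the first Robin-Laplacian eigenvalue with negative boundary parameter, {\it Rend. Lincei Mat. Appl.} 30 (2019), 665--676.

\bibitem{cito} S. Cito, Optimality and stability of the radial shapes for the Sobolev trace constant, {\it Nonlinear Anal.} (2026), 114086; arXiv:2504.21607.

\bibitem{dsz} G. Dai, Y. Sun and Y. Zhang, The sharp planar threshold in Bareket's conjecture, arXiv:2612.09325.

\bibitem{fnt} V. Ferone, C. Nitsch and C. Trombetti, On a conjectured reverse Faber-Krahn inequality for a Steklov-type Laplacian eigenvalue, {\it Commun. Pure Appl. Anal.} 14 (2015), 63--82.

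\bibitem{fk} P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, The first Robin eigenvalue with negative boundary parameter, {\it Adv. Math.} 280 (2015), 322--339.

\bibitem{gkp} N. Gavitone, D. Krej\v{c}i\v{r}\'{\i}k and G. Paoli, A reverse Faber--Krahn inequality for the Robin Laplacian with negative boundary parameter: small coupling in all dimensions, arXiv:2606.24341.

\bibitem{hi} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, {\it J. Differential Geom.} 59 (2001), 353--437.

\bibitem{lam} P.D. Lamberti, Steklov-type eigenvalues associated with best Sobolev trace constants: domain perturbation and overdetermined systems, arXiv:1101.5930.

\bibitem{lie} G.M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, {\it Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{maggi} F. Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

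\bibitem{moser} R. Moser, The inverse mean curvature flow and $p$-harmonic functions, {\it J. Eur. Math. Soc.} 9 (2007), 77--83.

\bibitem{pw} L.E. Payne and H.F. Weinberger, Some isoperimetric inequalities for membrane frequencies and torsional rigidity, {\it J. Math. Anal. Appl.} 2 (1961), 210--216.

\bibitem{rossi} J.D. Rossi, First variations of the best Sobolev trace constant with respect to the domain, {\it Canad. Math. Bull.} 51 (2008), 140--145.

\bibitem{nagy} B. Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, {\it Acta Sci. Math. (Szeged)} 20 (1959), 36--47.

\bibitem{zhao} L. Zhao, An isoperimetric inequality for the first Robin eigenvalue with a negative boundary parameter, arXiv:2612.01460.
\end{thebibliography}

\end{document}
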